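\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\tQ}{\tilde Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Queueing-time dependent service rates via upcrossings]{The $M/M/c$ queue with queueing-time dependent service rates: a short proof via upcrossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In many service systems, the time a customer has waited influences the amount of service she needs. D'Auria, Adan, Bekker and Kulkarni studied an $M/M/c$ queue in which the service rate of a customer depends on whether her queueing time exceeds a threshold. They showed that the stationary distribution of the virtual queueing time is a mixture of exponential terms. We give a short proof of their theorem. When the upcrossing rates of a level are adjoined to the density at that level, the balance equations become a homogeneous first order system, triangular with blocks of size at most two, from which the mixture can be read off. The constants follow from a scalar recursion and $c-1$ linear equations. We prove that these equations are non-singular whenever the queue is stable, also for the parameter values that the original theorem excludes.
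\end{abstract}
\maketitle

\section{Introduction}
Standard queueing models take the service time of a customer to be independent of her delay. In intensive care, however, patients who are admitted late tend to stay longer \cite{chan}, and such a slowdown can strongly affect a system with many servers \cite{selen}. Exact results for delay-dependent service go back to Posner \cite{posner} for one server, and to Brill and Posner \cite{bp2} for two servers with a separate rate for non-waiting customers. For an arbitrary number of servers and an arbitrary delay threshold, the problem was solved by D'Auria, Adan, Bekker and Kulkarni \cite{dabk}. Their main result, \cite[Theorem~3]{dabk}, writes the joint limiting distribution of the virtual queueing time and the server state as a mixture of exponentials on each side of the threshold. (We use the numbering of the arXiv version.)

Our purpose is to give a simpler proof of this result. The proof in \cite{dabk}, the only one we know of, derives integro-differential equations for the distribution function and turns them into two non-homogeneous second order systems. Zero is an eigenvalue of both systems, so the particular solutions may contain a linear term. This term is removed by two lemmas, which relate the null vectors of the two systems through a specially constructed matrix. The constants are then found by an elimination with twenty auxiliary matrices.

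We work instead with the density, together with the rates at which jumps of each type cross a given level. This vector satisfies a \emph{homogeneous first order} system, so no particular solution has to be found. The linear term is absent because every level is crossed upwards and downwards equally often, and this observation replaces both lemmas. A comparison of coefficients then gives the theorem exactly as stated in \cite{dabk}. Moreover, the vector is continuous at the threshold, so it is determined by its value at zero and nothing has to be matched. In place of the elimination we obtain $c-1$ linear equations, and a brief positivity argument shows that they are non-singular. Stability comes out as a by-product.

The tools are not new. The state description is that of \cite{dabk}, which builds on \cite{ahk}. Level crossing arguments for multi-server queues are due to Brill and Posner \cite{bp1}. Adjoining the upcrossing rates is the analytic counterpart of replacing jumps by linear stretches, which turns a jump process into a fluid queue \cite{dzial}. That device has been applied to workload-dependent single-server queues \cite{yazici} and, closest to our setting, to multi-server queues with impatient customers \cite{gursoy}; see \cite{kankaya} for the numerical solution of fluid queues with thresholds. Determining constants by suppressing the growing exponentials is classical \cite{ams}, and the positivity argument is the familiar one from Perron--Frobenius theory. Our contribution is the short proof that these ideas yield for the model of \cite{dabk}. No result on fluid queues is used.

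Section~\ref{sec:model} recalls the model and Section~\ref{sec:balance} gives the balance equations. In Section~\ref{sec:sol} we obtain the mixture of exponentials and compute the constants. Section~\ref{sec:cases} treats one and two servers. The proofs that are not given on the spot are in Appendix~\ref{app}.

\section{Model and state description}\label{sec:model}
Customers arrive in a Poisson stream of rate $\lambda$ and are served in order of arrival by $c$ servers. A customer whose queueing time is at most $k>0$ is of class 1, and any other customer is of class 2. Service times of class $\kappa$ are exp($\mu_\kappa$). Throughout we assume that
\begin{equation}\label{eq:stable}
\lambda<c\mu_2 .
\end{equation}
Let $W(t)$ be the virtual queueing time, that is, the delay of a customer who would arrive at time $t$. Let $S(t)=(i,j)$ count the class 1 and class 2 customers that she would find at the other servers when entering service. Then $i+j\le c-1$, with equality if $W(t)>0$. We say that the \emph{phase} is $i$ if $S(t)=(i,c-1-i)$, and we write $o=(0,0,0)$ for the empty state.

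The Markov process $(W(t),S(t))$ evolves as follows. Between arrivals, $W$ decreases at unit rate, with $S$ fixed, until it reaches zero. From then on the customers counted by $S$ depart at their own rates. An arrival in state $(0,i,j)$ with $i+j<c-1$ leads to $(0,i+1,j)$. A customer who arrives in phase $i$ takes the last free server when her turn comes. At that moment $m$ servers hold class 1 customers, where $m=i+1$ if she found $W\le k$ and $m=i$ otherwise. Hence $W$ jumps upwards by an exponential amount with rate
\[
d_m=m\mu_1+(c-m)\mu_2,\qquad 0\le m\le c .
\]
We call this a jump of \emph{type} $m$. Independently of its size, the new phase is $m-1$ with probability $m\mu_1/d_m$, and $m$ otherwise.

To put this in matrix form, we number rows and columns from $0$. Let $D=\diag(d_0,\dots,d_c)$, and let $B$ be the $(c+1)\times c$ matrix whose non-zero entries are
\[
B(m,m-1)=m\mu_1,\qquad B(m,m)=(c-m)\mu_2 .
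\]
The $c\times(c+1)$ matrices $E_1=(0\;\;I)$ and $E_2=(I\;\;0)$ map the phase to the type of the jump. With $\one$ a column of ones, we have $B\one=D\one$ and $E_\kappa\one=\one$. From now on, $\kappa=1$ refers to the region $0\le x\le k$ and $\kappa=2$ to the region $x>k$.

\section{Balance equations}\label{sec:balance}
Let $K$ be the transition kernel of the Markov chain of states seen by successive arrivals. Since Poisson arrivals see time averages, the limiting distribution $\nu$ of $(W(t),S(t))$ satisfies $\nu K=\nu$; its existence is confirmed in Corollary~\ref{cor:limit}. It is useful to study this equation for finite signed measures $\nu$. We write $\pi(i,j)$ for the mass of $\nu$ at $(0,i,j)$, with $\pi(-1,j)=0$, and we introduce the row vectors
\[
\delta=[\pi(i,c-1-i)]_{0\le i\le c-1},\qquad f(x)=[f_i(x)]_{0\le i\le c-1},\qquad g(x)=[g_m(x)]_{0\le m\le c}.
\]
Here $f_i(x)$ is the density of $\nu$ at level $x>0$ in phase $i$, and $g_m(x)$ will be the rate at which jumps of type $m$ cross level $x$.

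\begin{theorem}\label{th:balance}
A finite signed measure $\nu$ satisfies $\nu K=\nu$ if and only if it has a density $f$ on $\{W>0\}$ which, for some $g$, is part of a continuous and integrable solution $y=(f,g)$ on $[0,\infty)$ of
\begin{gather}
f'=\lambda f-gB,\qquad g'=\lambda fE_\kappa-gD\qquad(x\ne k),\label{eq:ode}\\
g(0)=\lambda\delta E_1,\label{eq:g0}
\end{gather}
and the atoms satisfy
\begin{multline}\label{eq:atoms}
(\lambda+i\mu_1+j\mu_2)\pi(i,j)-\lambda\pi(i-1,j)\\
=\begin{cases}
(i+1)\mu_1\pi(i+1,j)+(j+1)\mu_2\pi(i,j+1),& i+j<c-1,\\
f_i(0),& i+j=c-1.
\end{cases}
\end{multline}
\end{theorem}

\begin{proof}
We compute $\nu K$ by following the process from one arrival to the next; see Appendix~\ref{app}.
\end{proof}

Equation \eqref{eq:ode} reads $y'=yA_\kappa$, so that
\begin{equation}\label{eq:y}
y(x)=\begin{cases}y(0)e^{A_1x},&0\le x\le k,\\ y(k)e^{A_2(x-k)},&x>k,\end{cases}
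\qquad\text{where}\quad
A_\kappa=\begin{pmatrix}\lambda I&\lambda E_\kappa\\-B&-D\end{pmatrix}.
\end{equation}
Let $\eps$ be the column vector for which $y\eps=f\one-g\one$. Then $A_\kappa\eps=0$. The next result says that downcrossings balance upcrossings, and that no jump of type $0$ starts below the threshold.

\begin{corollary}\label{cor:cross}
Every continuous solution of \eqref{eq:ode}--\eqref{eq:atoms}, integrable or not, satisfies $y(x)\eps=0$ for $x\ge0$, and $g_0(x)=0$ for $0\le x\le k$.
\end{corollary}

\begin{proof}
Summing \eqref{eq:atoms} over all $(i,j)$ gives $\lambda\delta\one=f(0)\one$, so $y(0)\eps=0$ by \eqref{eq:g0}. Also $(y\eps)'=yA_\kappa\eps=0$. Finally, $g_0(0)=0$ and $g_0'=-d_0g_0$ on $(0,k)$.
\end{proof}

\section{Solution of the balance equations}\label{sec:sol}
In Subsection~\ref{sub:lim} we expand \eqref{eq:y} in exponentials and obtain the theorem of \cite{dabk}. In Subsection~\ref{sub:comp} we find $y(0)$ and the atoms.

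\subsection{Limiting distribution}\label{sub:lim}
For $0\le m\le c$, define
\[
p_m(s)=(s-\lambda)(s+d_m)+\lambda m\mu_1,\qquad q_m(s)=(s-\lambda)(s+d_m)+\lambda(c-m)\mu_2 .
\]
These quadratics have real roots, since $p_m(0)=-\lambda(c-m)\mu_2$ and $q_m(0)=-\lambda m\mu_1$. For $0\le i\le c-1$, let $\theta_i\le\theta_{i+c}$ be the roots of $p_{i+1}$, and let $\beta_i\le\beta_{i+c}$ be the roots of $q_i$. Note that
\begin{equation}\label{eq:ends}
\begin{aligned}
p_0(s)&=(s-\lambda)(s+c\mu_2),&\qquad p_c(s)&=s(s-\lambda+c\mu_1),\\
q_c(s)&=(s-\lambda)(s+c\mu_1),& q_0(s)&=s(s-\lambda+c\mu_2).
\end{aligned}
\end{equation}
Thus one of the $\theta_i$ is zero. By \eqref{eq:stable}, $\beta_i$ is negative for $i<c$, zero for $i=c$ and positive for $i>c$. The theorem in \cite{dabk} is stated under the conditions
\begin{equation}\label{eq:generic}
\lambda\ne c\mu_1,\qquad\lambda\ne c(\mu_1-\mu_2),\qquad\lambda\ne c(\mu_2-\mu_1).
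\end{equation}

\begin{lemma}\label{lm:spec}
The eigenvalues of $A_1$ are $-c\mu_2,\theta_0,\dots,\theta_{2c-1}$, and those of $A_2$ are $-c\mu_1,\beta_0,\dots,\beta_{2c-1}$. The non-negative eigenvalues of $A_2$ are simple. Under \eqref{eq:generic}, all eigenvalues of both matrices are simple.
\end{lemma}

\begin{proof}
Group the coordinates as $g_0,(f_0,g_1),\dots,(f_{c-1},g_c)$ if $\kappa=1$, and as $(f_0,g_0),\dots,(f_{c-1},g_{c-1}),g_c$ if $\kappa=2$. Then $A_\kappa$ is block triangular. Its scalar block is $-d_0$ or $-d_c$, and its other diagonal blocks are
\[
\begin{pmatrix}\lambda&\lambda\\-(i+1)\mu_1&-d_{i+1}\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}\lambda&\lambda\\-(c-i)\mu_2&-d_i\end{pmatrix},
\]
with characteristic polynomials $p_{i+1}$ and $q_i$, respectively.

Since $q_m$ is affine in $m$, a common root of two of $q_0,\dots,q_c$ is a root of all of them. By \eqref{eq:ends} it equals $-c\mu_1=\lambda-c\mu_2$, so it is negative, and it does not exist under \eqref{eq:generic}. Likewise, two of $p_0,\dots,p_c$ share a root only if $-c\mu_2=\lambda-c\mu_1$. The only quadratic that can have a double root is $p_c$, when $\lambda=c\mu_1$.
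\end{proof}

Let $F(x)=\int_0^xf(w)\,dw$ for the limiting distribution, so that $F_i(x)=P(0<W\le x,\ S=(i,c-1-i))$. The mixture of exponentials now follows directly.

\begin{lemma}\label{lm:mix}
Assume \eqref{eq:generic}. On $[0,k]$, the function $F$ is a linear combination, with vector coefficients, of $e^{\theta_ix}$, $0\le i\le 2c-1$. On $[k,\infty)$ it is such a combination of $e^{\beta_ix}$, $0\le i\le c$, and $e^{-c\mu_1x}$.
\end{lemma}

\begin{proof}
By \eqref{eq:y} and Lemma~\ref{lm:spec}, in each region $y$ is a sum of terms $ue^{sx}$, one for each eigenvalue $s$ of $A_\kappa$. A term is absent precisely when $yv=0$, where $v$ is the right eigenvector for $s$. By Corollary~\ref{cor:cross}, $y\eps=0$ removes $s=0$ in both regions, and $g_0=0$ removes $s=-c\mu_2$ in the first. Integrability removes all $s>0$ in the second. Integrating $f$ therefore adds only a constant, which is the term with exponent zero.
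\end{proof}

To state the theorem in full we need the notation that \cite{dabk} uses for the coefficients. Let $D_1=\diag(d_1,\dots,d_c)$, $D_2=\diag(d_0,\dots,d_{c-1})$ and
\begin{gather*}
B_\kappa=E_\kappa B,\qquad\tD_\kappa=B_\kappa^{-1}D_\kappa B_\kappa,\qquad\tQ_1(x)=e^{-\tD_1x},\\
L_\kappa(s)=s^2I-s(\lambda I-\tD_\kappa)+\lambda(B_\kappa-\tD_\kappa).
\end{gather*}
The matrix $L_1(s)$ is upper triangular with diagonal $p_1(s),\dots,p_c(s)$, and $L_2(s)$ is lower triangular with diagonal $q_0(s),\dots,q_{c-1}(s)$. Under \eqref{eq:generic}, Lemma~\ref{lm:spec} shows that the equations $\phi_iL_1(\theta_i)=0$ and $\psi_iL_2(\beta_i)=0$ define non-zero row vectors $\phi_i$ and $\psi_i$ up to scalar factors. For the exponent zero we take $\phi_*=[0,\dots,0,1]$ and $\psi_c=[1,0,\dots,0]$, respectively. The same diagonals show that the inverses
\[
M_0=(L_1(0)+\diag(\phi_*))^{-1},\qquad M_1=(L_2(0)+\diag(\psi_c))^{-1},\qquad M_2=L_2(-c\mu_1)^{-1}
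\]
exist. Finally, let
\begin{align*}
\alpha_0&=F'(0)\tD_1-\lambda\delta B_1,\\
\alpha_1&=\alpha_0\tD_1^{-1}\tD_2-\lambda F(k)(B_1\tD_1^{-1}\tD_2-B_2),\\
\alpha_2&=\alpha_1\tD_2^{-1}-F'(k)+\lambda F(k)(I-B_2\tD_2^{-1}).
\end{align*}

\begin{theorem}[{\cite[Theorem 3]{dabk}}]\label{th:main}
Assume \eqref{eq:generic}. There are scalars $a_0,\dots,a_{2c-1}$ and $b_0,\dots,b_c$ such that, for $0\le x\le k$,
\begin{equation}\label{eq:F1}
F(x)=\sum_{i=0}^{2c-1}a_ie^{\theta_ix}\phi_i+\alpha_0M_0,
\end{equation}
and, for $x>k$,
\begin{equation}\label{eq:F2}
F(x)=\sum_{i=0}^{c-1}b_ie^{\beta_i(x-k)}\psi_i+b_c\psi_c+\alpha_1M_1+\alpha_2\tQ_1(x-k)(\tD_1-\tD_2)M_2 .
\end{equation}
\end{theorem}

\begin{proof}
The exponents are those of Lemma~\ref{lm:mix}. The coefficients are identified by substitution in Appendix~\ref{app}.
\end{proof}

\begin{remark}
The linear relations between the constants in \cite[Theorem~4]{dabk} state that $F(0)=0$, that $F$ and $F'$ are continuous at $k$, that \eqref{eq:atoms} holds and that the total mass is one. They are therefore immediate from Theorem~\ref{th:balance}.
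\end{remark}

\subsection{Computing the solution}\label{sub:comp}
This subsection replaces the elimination in \cite[Theorems~5 and~6]{dabk}. It does not require \eqref{eq:generic}.

Choose arbitrary values for $\pi(0,0),\dots,\pi(0,c-1)$. The first case of \eqref{eq:atoms} gives $\pi(i+1,j)$ recursively in $i$, the second case gives $f(0)$, and \eqref{eq:g0} gives $g(0)$. With \eqref{eq:y} we obtain a solution of \eqref{eq:ode}--\eqref{eq:atoms} that depends linearly on the $c$ chosen values. Only integrability remains to be imposed. Let $v_n$ be a right eigenvector of $A_2$ for $\beta_{c+n}$. By Corollary~\ref{cor:cross}, $y(k)$ has no component along the eigenvalue zero. So, by Lemma~\ref{lm:spec}, $y$ is integrable if and only if
\begin{equation}\label{eq:system}
y(0)e^{A_1k}v_n=0,\qquad1\le n\le c-1 .
\end{equation}

\begin{theorem}\label{th:comp}
Put $\pi(0,0)=1$. Then \eqref{eq:system} is a non-singular linear system for $\pi(0,1),\dots,\pi(0,c-1)$. The resulting measure $(\pi,f)$ is non-negative. Divided by its total mass, it is the unique stationary distribution of $K$.
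\end{theorem}

\begin{proof}
We claim that a finite signed measure with $\nu K=\nu$ and $\nu(o)=0$ vanishes. Indeed, $|\nu|\le|\nu|K$ and both sides have the same total mass, so they are equal. Hence
\[
0=|\nu|(o)=\int K(z,o)\,|\nu|(dz).
\]
But $K(z,o)>0$ for every state $z$, because the system may empty before the next arrival. This proves the claim.

By Theorem~\ref{th:balance} and the claim, the square system \eqref{eq:system} has only the zero solution when $\pi(0,0)=0$. It is therefore non-singular. Let $\nu$ be the invariant measure obtained for $\pi(0,0)=1$. By the claim, every finite invariant signed measure is a multiple of $\nu$. This applies to $|\nu|$, which is invariant as above and has mass one at $o$. Thus $\nu=|\nu|$.
\end{proof}

\begin{corollary}\label{cor:limit}
From every initial state, $(W(t),S(t))$ converges in total variation to the distribution of Theorem~\ref{th:comp}.
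\end{corollary}

\begin{proof}
The process regenerates when an arrival finds the system empty; see Appendix~\ref{app}.
\end{proof}

Under \eqref{eq:generic}, the scalars $a_i$ and $b_i$ are obtained by expanding $y(0)$ and $y(k)$ in left eigenvectors of $A_1$ and $A_2$ and integrating. If \eqref{eq:generic} fails, \eqref{eq:y} and Theorem~\ref{th:comp} still give the distribution, but the exponentials may carry polynomial factors.

\begin{remark}
The system \eqref{eq:system} can be written out. Fix $n$ and put $\beta=\beta_{c+n}$ and $\sigma=\lambda\mu_1+(\mu_2-\mu_1)\beta$. Then $q_m(\beta)=(n-m)\sigma$, and $\sigma>0$ because $q_0(\beta)>0$. Try a vector $v_n$ with entry $\lambda\rho_m$ at $f_m$ and $(\beta-\lambda)\rho_m$ at $g_m$. The equation $A_2v_n=\beta v_n$ reduces to $q_m(\beta)\rho_m=-\lambda m\mu_1\rho_{m-1}$, which is solved by $\rho_m=\binom mn(\lambda\mu_1/\sigma)^m$. So, with $f_c=0$, the $n$th equation is
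\begin{equation}\label{eq:explicit}
\sum_{m=n}^c\binom mn\Big(\frac{\lambda\mu_1}{\sigma}\Big)^m\big[\lambda f_m(k)+(\beta-\lambda)g_m(k)\big]=0 .
\end{equation}
\end{remark}

\begin{remark}
The normalization also has a closed form. If $\lambda\ne c\mu_1$, zero is a simple eigenvalue of both matrices $A_\kappa$, so $N_\kappa=(A_\kappa+\eps\eps^\top)^{-1}$ exists. Since $y\eps=0$, we have $y'N_\kappa=y$. Hence $F(\infty)$ consists of the first $c$ entries of $(y(k)-y(0))N_1-y(k)N_2$, and the total mass is $\sum_{i,j}\pi(i,j)+F(\infty)\one$.
\end{remark}

\section{Special cases}\label{sec:cases}
We illustrate the method on the two examples considered in \cite{dabk}.

\subsection{Single-server queue}
For $c=1$ the system \eqref{eq:system} is empty, and $f=g_0+g_1$ by Corollary~\ref{cor:cross}. Below $k$ we have $g_0=0$, so $f(x)=\lambda\pi(0,0)e^{(\lambda-\mu_1)x}$. Above $k$ we have $g_1'=-\mu_1g_1$ and $g_0'=(\lambda-\mu_2)g_0+\lambda g_1$. For $\lambda\ne\mu_2-\mu_1$ this gives
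\[
f(k+u)=f(k)\,\frac{(\mu_2-\mu_1)e^{-\mu_1u}-\lambda e^{(\lambda-\mu_2)u}}{\mu_2-\mu_1-\lambda},\qquad u\ge0,
\]
in agreement with \cite[Section~5.1]{dabk}. For $\lambda=\mu_2-\mu_1$ it gives $f(k+u)=f(k)(1+\lambda u)e^{-\mu_1u}$.

\subsection{Two servers}
For $c=2$, put $\pi(0,0)=1$ and $\pi(0,1)=z$. Then $\pi(1,0)=(\lambda-\mu_2z)/\mu_1$ and
\[
f(0)=[(\lambda+\mu_2)z,\ (\lambda+\mu_1)\pi(1,0)-\lambda],\qquad g(0)=[0,\ \lambda z,\ \lambda\pi(1,0)].
\]
Take $k=0.45$, $\lambda=2$, $\mu_1=0.75$ and $\mu_2=1.12$. In rounded figures, \eqref{eq:y} gives
\[
f_1(k)=6.679-7.980z,\qquad g_1(k)=3.729z,\qquad g_2(k)=6.679-5.472z .
\]
Here $\beta_3=1.2915$, and the single equation \eqref{eq:explicit} becomes $2f_1(k)=0.7085\,(g_1(k)+1.517g_2(k))$. Hence $z=0.486$. The total mass is $44.6$, and after normalization $\pi(0,0)=0.0224$, $\pi(0,1)=0.0109$ and $\pi(1,0)=0.0435$.

\appendix
\section{Proofs}\label{app}

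\begin{proof}[Proof of Theorem~\ref{th:balance}]
Jump sizes have densities, so $\nu K$ always has a density on $\{W>0\}$. In both directions we may therefore assume that $\nu$ has an integrable density $f$ there. We compute the density $\tilde f$ and the atoms $\tilde\pi$ of $\nu K$. By linearity, we may do so as if $\nu$ were a probability distribution.

Given $f$, the only continuous solution of \eqref{eq:g0} and the second equation in \eqref{eq:ode} is the integrable function
\[
g(x)=\lambda\delta E_1e^{-Dx}+\lambda\int_0^xf(w)E_{\kappa(w)}e^{-D(x-w)}\,dw,
\]
where $\kappa(w)$ is the region containing $w$. A jump of type $m$ from level $w$ ends at level $x>w$ in phase $i$ with density $e^{-d_m(x-w)}B(m,i)$. So the density just after the arrival is $g(x)B/\lambda$. The level then decreases during an exp($\lambda$) time, which gives
\[
\tilde f(x)=\int_x^\infty e^{-\lambda(w-x)}g(w)B\,dw .
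\]
This is the only integrable solution of $\tilde f'=\lambda\tilde f-gB$. Hence $\tilde f=f$ is equivalent to the first equation in \eqref{eq:ode}.

Between the two arrivals, the state $(0,i,j)$ is visited at most once, and the expected time spent there is $\tilde\pi(i,j)/\lambda$. The probability of a visit is thus $(\lambda+i\mu_1+j\mu_2)\tilde\pi(i,j)/\lambda$. The visit begins with the first arrival with probability $\pi(i-1,j)$. If $i+j<c-1$, it may also begin with a departure, with probability
\[
\big[(i+1)\mu_1\tilde\pi(i+1,j)+(j+1)\mu_2\tilde\pi(i,j+1)\big]/\lambda .
\]
If $i+j=c-1$, it may instead begin with $W$ reaching zero, with probability
\[
\frac1\lambda\int_0^\infty e^{-\lambda w}(g(w)B)_i\,dw=\tilde f_i(0)/\lambda .
\]
So \eqref{eq:atoms} holds with a tilde on every term except $\lambda\pi(i-1,j)$. These equations determine $\tilde\pi$ by downward induction on $i+j$. Therefore, when $\tilde f=f$, we have $\tilde\pi=\pi$ if and only if \eqref{eq:atoms} holds.
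\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $r_m$ be row $m$ of $B$. The relation $B_\kappa\tD_\kappa=D_\kappa B_\kappa$ says that
\begin{equation}\label{eq:rows}
r_m\tD_1=d_mr_m\quad(m\ne0),\qquad r_m\tD_2=d_mr_m\quad(m\ne c).
\end{equation}
Put $h=gD^{-1}B=\sum_mg_mr_m/d_m$ and $P_\kappa=E_\kappa D^{-1}B=B_\kappa\tD_\kappa^{-1}$. By \eqref{eq:ode}, $(f-h)'=\lambda f(I-P_\kappa)$. Hence, in region $\kappa$,
\begin{equation}\label{eq:integral}
f-h+\lambda F(P_\kappa-I)=\alpha_{\kappa-1}\tD_\kappa^{-1}.
\end{equation}
The constant on the right is found from $h(0)=\lambda\delta P_1$ for $\kappa=1$, and then by continuity at $k$ for $\kappa=2$. At $x=k$, \eqref{eq:integral} also shows that $\alpha_2=-h(k)$. Multiplying \eqref{eq:integral} by $\tD_\kappa$ and adding $f'-\lambda f=-gB$, we get
\begin{equation}\label{eq:compare}
F''-F'(\lambda I-\tD_\kappa)+\lambda F(B_\kappa-\tD_\kappa)=\alpha_{\kappa-1}+\sum_{m=0}^c\frac{g_m}{d_m}\,r_m(\tD_\kappa-d_mI).
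\end{equation}
For $\kappa=1$ the sum vanishes, by \eqref{eq:rows} and $g_0=0$. For $\kappa=2$ only the term $m=c$ remains. Since $g_c'=-c\mu_1g_c$ in that region, this term equals $\gamma e^{-c\mu_1(x-k)}$, with $\gamma=g_c(k)r_c(\tD_2-d_cI)/d_c$. From $\alpha_2=-h(k)$, $g_0(k)=0$ and \eqref{eq:rows}, we also have
\begin{equation}\label{eq:gamma}
\alpha_2\tQ_1(x-k)(\tD_1-\tD_2)=\sum_{m=1}^c\frac{g_m(k)}{d_m}\,e^{-d_m(x-k)}r_m(\tD_2-d_mI)=\gamma e^{-c\mu_1(x-k)}.
\end{equation}

Now insert the expansion of Lemma~\ref{lm:mix} in \eqref{eq:compare}. A term $ue^{sx}$ of $F$ contributes $uL_\kappa(s)e^{sx}$ to the left-hand side. The exponents in each region are distinct, so we may compare coefficients.
\begin{itemize}
\item For a non-zero exponent $s=\theta_i$ or $s=\beta_i$ we get $uL_\kappa(s)=0$. Thus $u$ is a multiple of $\phi_i$ or $\psi_i$, respectively.
\item The coefficient of $e^{-c\mu_1(x-k)}$ above $k$ is $\gamma M_2$. By \eqref{eq:gamma}, this gives the last term of \eqref{eq:F2}.
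\item The constant term $u$ below $k$ satisfies $uL_1(0)=\alpha_0$, so $uM_0^{-1}=\alpha_0+u_{c-1}\phi_*$. Since $\phi_*M_0^{-1}=\phi_*$, we get $u=\alpha_0M_0+u_{c-1}\phi_*$. The second summand is the term with $\theta_i=0$ in \eqref{eq:F1}. In the same way, the constant term above $k$ is $\alpha_1M_1+b_c\psi_c$, with $b_c=F_0(\infty)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
As long as arrivals find $W>k$, the phase cannot increase, and it eventually reaches $0$. After that, the levels they find form a random walk with mean step $1/(c\mu_2)-1/\lambda<0$. So, almost surely, infinitely many arrivals find $W\le k$. On these states $K(\cdot,o)$ is bounded away from zero, and hence some arrival finds $o$.

Such arrivals are regeneration epochs. Let $\nu$ be the stationary distribution of $K$. By Kac's formula, the mean number of arrivals in a cycle is $1/\nu(o)<\infty$, so the mean cycle length is finite by Wald's identity. The cycle length has a density, since a cycle ends with an independent exp($\lambda$) stay in $o$. A regenerative process whose cycle length has a density and a finite mean converges in total variation to its time-average distribution \cite[Section~VI.1]{asmussen}. For Poisson arrivals, that distribution equals the long-run distribution seen by arrivals \cite{wolff}, which is $\nu$.
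\end{proof}

\begin{thebibliography}{99}

\bibitem{ahk} I.~Adan, B.~Hathaway and V.~G. Kulkarni, \emph{On first-come, first-served queues with two classes of impatient customers}, Queueing Systems, 91 (2019), pp.~113--142.

\bibitem{ams} D.~Anick, D.~Mitra and M.~M. Sondhi, \emph{Stochastic theory of a data-handling system with multiple sources}, Bell System Technical Journal, 61 (1982), pp.~1871--1894.

\bibitem{asmussen} S.~Asmussen, \emph{Applied Probability and Queues}, 2nd ed., Springer, New York, 2003.

\bibitem{bp1} P.~H. Brill and M.~J.~M. Posner, \emph{The system point method in exponential queues: a level crossing approach}, Mathematics of Operations Research, 6 (1981), pp.~31--49.

\bibitem{bp2} P.~H. Brill and M.~J.~M. Posner, \emph{A two server queue with nonwaiting customers receiving specialized service}, Management Science, 27 (1981), pp.~914--925.

\bibitem{chan} C.~W. Chan, V.~F. Farias and G.~J. Escobar, \emph{The impact of delays on service times in the intensive care unit}, Management Science, 63 (2017), pp.~2049--2072.

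\bibitem{dabk} B.~D'Auria, I.~J.~B.~F. Adan, R.~Bekker and V.~Kulkarni, \emph{An $M/M/c$ queue with queueing-time dependent service rates}, European Journal of Operational Research, 299 (2022), pp.~566--579; arXiv:2107.04557.

\bibitem{dzial} T.~Dzial, L.~Breuer, A.~da~Silva~Soares, G.~Latouche and M.-A. Remiche, \emph{Fluid queues to solve jump processes}, Performance Evaluation, 62 (2005), pp.~132--146.

\bibitem{gursoy} O.~Gursoy, K.~A. Mehr and N.~Akar, \emph{The $MAP/M/s+G$ call center model with general patience times: stationary solutions and first passage times}, arXiv:1912.13285.

\bibitem{kankaya} H.~E. Kankaya and N.~Akar, \emph{Solving multi-regime feedback fluid queues}, Stochastic Models, 24 (2008), pp.~425--450.

\bibitem{posner} M.~Posner, \emph{Single-server queues with service time dependent on waiting time}, Operations Research, 21 (1973), pp.~610--616.

\bibitem{selen} J.~Selen, I.~J.~B.~F. Adan, V.~G. Kulkarni and J.~S.~H. van Leeuwaarden, \emph{The snowball effect of customer slowdown in critical many-server systems}, Stochastic Models, 32 (2016), pp.~366--391.

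\bibitem{wolff} R.~W. Wolff, \emph{Poisson arrivals see time averages}, Operations Research, 30 (1982), pp.~223--231.

\bibitem{yazici} M.~A. Yazici and N.~Akar, \emph{The workload-dependent MAP/PH/1 queue with infinite/finite workload capacity}, Performance Evaluation, 70 (2013), pp.~1047--1058.

\end{thebibliography}
\end{document}
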